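\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cp}{cap}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\title{Brinkman's law for the steady Navier--Stokes equations in a junction of pipes, without separation or regularity of the particles}
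\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study steady Navier--Stokes flow through a junction of pipes containing many small particles, with prescribed fluxes or pressure drops of any size. We prove uniform bounds under a condition on the harmonic capacity of the particles alone. They may be arbitrary compact sets, and may touch each other, the walls and the outlets. This answers a question of H\"ofer, Mecherbet and Sperone. If the radii have a macroscopic density in $L^{3/2}$, the limit along subsequences is Brinkman's law, with no separation hypothesis. If most particles are isolated, its coefficients are the limits of the Stokes resistance densities. The main tool is a solution of the divergence equation outside an arbitrary obstacle, with a universal constant. It shows that the Stokes and harmonic capacities of every compact subset of $\R^3$ are comparable.

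\smallskip\noindent
{\bf AMS Subject Classification:} 76M50, 76D05, 35B27, 31B15.\\
{\bf Keywords:} homogenization, Brinkman's law, mixed boundary conditions, capacity, divergence equation.
\end{abstract}

\tableofcontents

\section{Introduction}

A viscous fluid driven through a system of pipes is slowed down by any solid particles in it. For particles of diameter $\eps^\alpha$ at mutual distance $\eps$ there are three classical regimes \cite{MK,Al}. The particles have no effect in the limit if $\alpha>3$, they produce Brinkman's friction term if $\alpha=3$, and they lead to Darcy's law if $\alpha<3$.

The critical case has been extended to moving particles \cite{DGR,HMSu}, to general shapes \cite{FNN}, to weaker separation conditions \cite{Hi}, and to slender bodies and trusses \cite{HH1,HH2}. Giunti and H\"ofer \cite{GH} allow overlapping random balls whose radii have a moment of order $1+\beta$, $\beta>0$. For the Laplace equation a first moment suffices \cite{GHV}. As explained in \cite{GH}, the obstacle in the Stokes case is incompressibility: small harmonic capacity did not by itself provide solenoidal test functions vanishing on a cluster.

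Our starting point is the work of H\"ofer, Mecherbet and Sperone \cite{HMS}, which follows the subcritical analysis of \cite{Sp}. They derive Brinkman's law in a junction of pipes, for large data and with conditions on the Bernoulli pressure at the outlets. Their particles are $C^2$, satisfy a uniform John condition, and lie at distance at least $c\eps$ from each other and from the boundary. For prescribed fluxes, their uniform bounds also require a fixed particle-free layer at each outlet. Whether this layer is needed is left open in \cite[Remark 4.4]{HMS}.

We remove the layer together with the other geometric hypotheses.
\begin{itemize}
\item Uniform bounds hold under a capacity condition only (Theorem \ref{thm:bounds}).
\item The limit is Brinkman's law for arbitrary particles whose radii have a density in $L^{3/2}$. The formula of \cite{HMS} for its coefficients holds as soon as most particles are isolated (Theorem \ref{thm:hom}). This includes random balls with only a first moment.
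\item Under the capacity condition alone, the limit obeys a generalized Brinkman law (Theorem \ref{thm:gen}).
\end{itemize}

The proof has three steps.
\begin{itemize}
\item[(a)] We solve the divergence equation outside an arbitrary obstacle, for data supported where its capacitary potential is small (Theorem \ref{thm:div}). A contraction of $\R^3$ gives an approximate solution with exponentially small error. A stopping-time argument absorbs this error at polynomial cost.
\item[(b)] We deduce a restriction operator. Applied to a flux carrier of Hopf type \cite{Ho,LS}, it gives the uniform bounds by an energy estimate, in place of the argument by Bernoulli's law in \cite{HMS}.
\item[(c)] We pass to the limit by the energy method. Locality of the friction comes from a div-curl lemma, proved by cutting along spheres that avoid the particles.
\end{itemize}
Step (a) also bounds the Stokes resistance of any compact set by a constant times its capacity. The two were compared approximately in \cite{HD}, and lower bounds for the resistance are in \cite{Br,BWGH}. We have not found the upper bound in the literature.

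Some things are not proved here. We do not show that the friction in Theorem \ref{thm:gen} is local, as it is for the Laplacian \cite{DM}. For general particles we obtain convergence of the velocity, the fluxes and the pressure drops, but not of the pressure field. The Darcy regime is not treated.

Section \ref{sec:2} contains the setting and the results. Section \ref{sec:3} treats the divergence equation, the flux carrier and the restriction operator. The uniform bounds and the limit are proved in Section \ref{sec:4}. The Appendix concerns a single particle and random balls.

\section{Presentation of the problem and main results}\label{sec:2}

\subsection{The junction of pipes}

As in \cite[Definition 2.1]{HMS}, $\Omega\subset\R^3$ is a bounded Lipschitz domain with connected boundary and $M\ge2$ cylindrical ends. In suitable coordinates the $k$-th end is $\Theta_k\times(0,\ell_k)$, with $\Theta_k$ of class $C^2$, and its outlet is $\Gamma_k=\Theta_k\times\{\ell_k\}$. The wall $\Gamma_W=\partial\Omega\setminus\bigcup_k\Gamma_k$ is a $C^2$ surface, and $\nu$ is the outer normal. Put
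\[
V=\{v\in H^1(\Omega;\R^3):\ \dv v=0,\ v=0\text{ on }\Gamma_W,\ v\times\nu=0\text{ on each }\Gamma_k\},
\]
with $\ip uv=\int_\Omega\nabla u:\nabla v$ and norm $\|\cdot\|_V$. The flux vector $\F(v)=(\int_{\Gamma_k}v\cdot\nu)_k$ lies in $\R^M_0=\{F\in\R^M:\sum_kF_k=0\}$. We write $\T$ for the Lipschitz fields in $V$ that vanish near $\Gamma_W$.

\subsection{The perforated domain}

The solid is any compact set $K_\eps\subset\R^3$. With respect to the capacity $\Cp$ of the energy $\int_{\R^3}|\nabla v|^2$, let
\[
V_\eps=\{v\in V:\ v=0\text{ quasi-everywhere on }K_\eps\cap\overline\Omega\}.
\]
This is a closed subspace of $V$. The velocity of the solid is given by a field $b_\eps\in V$.

The resistance matrix $\G[K]$ of a compact set $K$ is the symmetric matrix defined by
\begin{equation}\label{res}
\G[K]e\cdot e=\min\Big\{\int_{\R^3}|\nabla v|^2:\ v\in D^{1,2}(\R^3;\R^3),\ \dv v=0,\ v=e\text{ q.e.\ on }K\Big\}.
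\end{equation}

\subsection{The fluid flow equations}

For $f\in L^2(\Omega;\R^3)$ we consider
\[
\begin{cases}
-\Delta u+(\nabla\times u)\times u+\nabla\Phi=f,\quad\dv u=0&\text{in }\Omega\setminus K_\eps,\\
u=0\ \text{ on }\Gamma_W,\qquad u=b_\eps\ \text{ on }K_\eps,\\
u\times\nu=0,\quad\Phi-\partial_\nu(u\cdot\nu)=P_k&\text{on }\Gamma_k.
\end{cases}
\]
In the \emph{pressure drop problem}, $P\in\R^M$ is given. In the \emph{flux problem}, $\F(u)=F\in\R_0^M$ is given, and $P$ is unknown with $P_M=0$. Write
\[
\mathcal L(u,P;\varphi)=\int_\Omega\big((\nabla\times u)\times u-f\big)\cdot\varphi+P\cdot\F(\varphi).
\]

\begin{definition}
A weak solution of either problem is a pair $(u_\eps,P_\eps)\in(b_\eps+V_\eps)\times\R^M$ that takes the prescribed data and satisfies
\begin{equation}\label{weak}
\ip{u_\eps}\varphi+\mathcal L(u_\eps,P_\eps;\varphi)=0\qquad\forall\varphi\in V_\eps.
\end{equation}
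\end{definition}

\subsection{Assumptions and main results}

The basic assumption is the scalar condition of Cioranescu and Murat \cite{CM}.
\begin{itemize}
\item[(H1)] There are open sets $O_\eps\supset K_\eps$ and $\zeta_\eps\in H^1(\R^3)$ with $\zeta_\eps\ge1$ a.e.\ in $O_\eps$, $\|\zeta_\eps\|_{L^2}\to0$, and $m:=\limsup_{\eps\to0}\|\nabla\zeta_\eps\|_{L^2}^2<\infty$.
\end{itemize}
It holds whenever $K_\eps$ is covered by closed balls $\overline B(\xi_n,r_n)$ with $\sum r_n$ bounded and $\max r_n\to0$. Indeed $\zeta_\eps=\max_n(3-|x-\xi_n|/r_n)_+$ works, with $m\le C\limsup\sum r_n$.

\begin{theorem}\label{thm:bounds}
Assume {\rm(H1)} and $\sup_\eps\|b_\eps\|_V<\infty$. For each of the two problems and any data there are $\eps_0,C>0$ with the following property. For $\eps<\eps_0$ a weak solution exists, and every weak solution satisfies $\|u_\eps\|_V+|P_\eps|\le C$.
\end{theorem}

Some bounded choice of $b_\eps$ is necessary for this conclusion, since $u_\eps$ is itself a possible choice. For the form of the limit we use two more conditions. The dependence of $K_n,\xi_n,r_n$ on $\eps$ is not displayed.
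\begin{itemize}
\item[(H2)] $K_\eps$ is a finite union of compact sets $K_n\subset\overline B(\xi_n,r_n)$ with $\xi_n\in\overline\Omega$. The measures $\lambda_\eps=\sum_nr_n\delta_{\xi_n}$ converge weakly-$*$ to $\rho\,dx$ for some $\rho\in L^{3/2}(\Omega)$.
\item[(H3)] Call $n$ \emph{$L$-isolated} if $B(\xi_n,2(r_n/L)^{1/3})$ lies in $\Omega$ and meets no $\overline B(\xi_i,r_i)$ with $i\ne n$. Then
\[
e(L):=\limsup_{\eps\to0}\sum_{n\text{ not $L$-isolated}}r_n\longrightarrow0\qquad\text{as }L\to\infty.
\]
\end{itemize}
Condition (H2) forces $\max r_n\to0$ and hence implies (H1). It involves no separation.

\begin{theorem}\label{thm:hom}
Assume {\rm(H2)} and $b_\eps\wto0$ in $V$.

{\rm(i)} Every sequence $\eps\to0$ has a subsequence for which there are a symmetric matrix field $\G$ with $0\le\G\le C\rho I$ and a field $\J\in L^{6/5}(\Omega;\R^3)$ with the following property. For either problem and any data, every weak accumulation point $(u,P)$ of solutions along this subsequence takes the prescribed data and satisfies Brinkman's law
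\begin{equation}\label{brink}
\ip u\varphi+\int_\Omega(\G u-\J)\cdot\varphi+\mathcal L(u,P;\varphi)=0\qquad\forall\varphi\in V.
\end{equation}

{\rm(ii)} Assume also {\rm(H3)}, that $b_\eps$ equals a constant $\beta_n$ on each $K_n$, that $\sum_nr_n|\beta_n|^2$ is bounded, and that
\[
\sum_n\G[K_n]\delta_{\xi_n}\to\G\,dx,\qquad\sum_n\G[K_n]\beta_n\delta_{\xi_n}\to\J\,dx\qquad\text{weakly-$*$}.
\]
Then every weak accumulation point satisfies \eqref{brink} with these $\G$ and $\J$.
\end{theorem}

\begin{theorem}\label{thm:gen}
Assume only {\rm(H1)} and $b_\eps\wto0$. Every sequence $\eps\to0$ has a subsequence for which there are a subspace $\T\subset D\subset V$, a symmetric form $\mathfrak g\ge0$ on $D$ and a linear functional $\mathfrak j$ on $D$ such that
\[
\mathfrak g(\varphi,\varphi)\le Cm\|\varphi\|_{L^\infty}^2\quad(\varphi\in\T),\qquad|\mathfrak j(\varphi)|\le C\mathfrak g(\varphi,\varphi)^{1/2}\quad(\varphi\in D).
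\]
Every weak accumulation point $(u,P)$ along this subsequence has $u\in D$ and satisfies
\[
\ip u\varphi+\mathfrak g(u,\varphi)-\mathfrak j(\varphi)+\mathcal L(u,P;\varphi)=0\qquad\forall\varphi\in D.
\]
\end{theorem}

\begin{remark}
In the setting of \cite{HMS}, $r_n=\delta_0\eps^3$, every particle is $L$-isolated for large $L$, and (H2) holds along subsequences with bounded $\rho$. The fields $b_\eps\wto0$ are supplied by \cite[Lemma 3.2]{HMS}. The estimate $\|\Phi_\eps\|_{L^2}\le C(1+\|u_\eps\|_V^2)$ in the proof of \cite[Theorem 4.3]{HMS} does not use the particle-free layer. So, for small $\eps$, Theorem \ref{thm:bounds} gives the full bound of that theorem, pressure included, without the layer.
\end{remark}

All three theorems rest on the next one. Here $U^\mu(x)=\int\frac{d\mu(y)}{4\pi|x-y|}$, and $tQ$ is the concentric dilate of a cube $Q$.

\begin{theorem}\label{thm:div}
There are absolute constants $\delta_*\in(0,1)$ and $C$ with the following property. Let $O\subset\R^3$ be open, and let $\mu\ge0$ be a finite measure with compact support such that $U^\mu\ge1$ on $O$. Let $Q$ be a cube, and let $g\in L^2(Q)$ have mean zero and vanish where $U^\mu>\delta_*$. Then there is $w\in H_0^1(3Q;\R^3)$ with
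\[
\dv w=g,\qquad w=0\text{ a.e.\ in }O,\qquad\|\nabla w\|_{L^2}\le C\|g\|_{L^2}.
\]
Moreover, $\Cp(K)\,I\le\G[K]\le C\Cp(K)\,I$ for every compact set $K\subset\R^3$.
\end{theorem}

\section{Preliminary results}\label{sec:3}

We write $A\lesssim B$ for $A\le CB$. In Sections \ref{sec:pot} and \ref{sec:div} such constants are absolute. We use freely Bogovski\u\i's theorem \cite[Section III.3]{Ga}: on a bounded Lipschitz domain, each $g\in L^2$ of mean zero is the divergence of a field $w\in H^1_0$ with $\|\nabla w\|_{L^2}\le C\|g\|_{L^2}$. The constant is scale invariant, and $w\in C_c^\infty$ if $g\in C_c^\infty$.

\subsection{Potentials and capacity}\label{sec:pot}

For a finite measure $\mu\ge0$, let $\|\mu\|$ be its mass and put $U^\mu(x,r)=\int\frac{d\mu(y)}{4\pi(|x-y|+r)}$. The first two facts below are classical \cite{La}.

\begin{itemize}
\item[(P1)] A bounded open set $O$ has an equilibrium measure, of mass $\Cp(O)$, whose potential is $1$ on $O$. For any $\mu$, the function $\min(1,U^\mu)$ is the potential of a measure of mass $\|\mu\|$ and has energy at most $\|\mu\|$. In particular $\Cp\{U^\mu>t\}\le\|\mu\|/t$.

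\item[(P2)] If $U^\sigma\le a$ on $\supp\sigma$, then $U^\sigma\le a$ everywhere, and $\int\phi^2d\sigma\le a\int|\nabla\phi|^2$ for $\phi\in D^{1,2}(\R^3)$.

\item[(P3)] If $W\le1$ is a potential, then $-\Delta(W-W^2/2)\ge|\nabla W|^2$. So $|\nabla W|^2dx$ has potential at most $1/2$, and $\int\phi^2|\nabla W|^2\le\int|\nabla\phi|^2$.

\item[(P4)] For a cube $R$ with centre $x_R$ and side $\ell=\ell(R)$, put $\mu^R=\mu|_{B(x_R,13\ell)}$. If $U^\mu(y)\le t$ at some $y\in R$, then $\|\mu^R\|\lesssim t\ell$ and $U^\mu-U^{\mu^R}\le3t/2$ on $3R$. Indeed $|x-z|\ge\frac23|y-z|$ for $x\in3R$ and $z\notin B(x_R,13\ell)$.
\end{itemize}

\subsection{The divergence equation outside an arbitrary obstacle}\label{sec:div}

The following map is one time step of the aggregation flow with kernel $|x|$; see \cite{BCL} for that flow.

\begin{lemma}\label{lem:T}
Let $\sigma$ have compact support and $W=U^\sigma\le1$. Put
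\[
X(x)=\int\frac{x-z}{4\pi|x-z|}\,d\sigma(z),\qquad T=\mathrm{id}-\tfrac12X.
\]
\begin{itemize}
\item[(i)] $T$ is a bijection of $\R^3$, $|Tx-x|\le\|\sigma\|/8\pi$, and
\[
\max\{\tfrac12,1-W(x)\}\,|x-y|\le|Tx-Ty|\le|x-y|.
\]
\item[(ii)] Almost everywhere $\det DT\ge(1-W/2)^3$. Almost everywhere on $\{W=1\}$, the operator norm of $\adj DT$ is at most $9/16$.
\item[(iii)] For $v\in H^1(\R^3;\R^3)$, the Piola transform $T^\sharp v=(\adj DT)\,v\circ T$ satisfies $\dv T^\sharp v=\det DT\,(\dv v)\circ T$ and $\|\nabla T^\sharp v\|_{L^2}\lesssim\|\nabla v\|_{L^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
With $\omega=(x-z)/|x-z|$, we have $H:=DX=\int\frac{I-\omega\otimes\omega}{4\pi|x-z|}\,d\sigma(z)$ a.e. So $H$ is symmetric, $0\le H\le WI$, and $\operatorname{tr}H=2W$. Thus $T$ is the gradient of a function with Hessian between $I/2$ and $I$. Since $\big|a/|a|-b/|b|\big|\le2|a-b|/|a|$, we also have $|X(x)-X(y)|\le2W(x)|x-y|$. This gives (i) and the bound on the determinant.

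Where $W=1$, any two eigenvalues $h,h'$ of $H$ satisfy $h+h'\ge1$. The eigenvalues of $\adj DT$ are therefore $(1-h/2)(1-h'/2)\le(3/4)^2$.

The formula for the divergence follows by changing variables against test functions $\phi\circ T$. For the gradient bound it suffices to prove
\begin{equation}\label{hardyH}
\int\phi^2|\nabla H|^2\lesssim\int|\nabla\phi|^2\qquad(\phi\in C_c^\infty).
\end{equation}
By mollification we may take $\sigma$ smooth. Since $\Delta H=2\nabla^2W$ and $|H|\lesssim1$, testing with $\phi^2H$ and integrating by parts gives
\[
\int\phi^2|\nabla H|^2\lesssim\int\big(|\phi||\nabla\phi|(|\nabla H|+|\nabla W|)+\phi^2|\nabla H||\nabla W|\big).
\]
Young's inequality and (P3) yield \eqref{hardyH}.
\end{proof}

We prove Theorem \ref{thm:div} in dual form. Fix $O$ and a cube $Q_0$, and let $Y$ be the space of fields in $H_0^1(3Q_0;\R^3)$ that vanish a.e.\ in $O$. Fix $p\in L^2(3Q_0)$, and define $w_p\in Y$ by
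\begin{equation}\label{riesz}
\int\nabla w_p:\nabla w=\int p\dv w\qquad\forall w\in Y.
\end{equation}
For $\tau>0$ put $\Sigma=|\nabla w_p|+\tau|p|$, and write $\osc(E)=\inf_{c\in\R}\|p-c\|_{L^2(E)}$.

Call a compactly supported measure $\mu$ \emph{admissible} for a cube $Q$ if $3Q\subset3Q_0$ and $U^\mu\ge1$ on $O\cap3Q$. By (P4), if $\mu$ is admissible for $Q$, $3R\subset3Q$, and $U^\mu\le1/2$ somewhere in $R$, then $4\mu^R$ is admissible for $R$.

Given $\delta>0$, let $\Lambda$ be the least constant such that
\begin{equation}\label{Lambda}
\osc(Q\cap\{U^\mu\le\delta\})\le\Lambda\|\Sigma\|_{L^2(3Q)}\qquad\text{whenever $\mu$ is admissible for $Q$}.
\end{equation}
Clearly $\Lambda\le1/\tau$. The next lemma raises the threshold $\delta$ to an absolute constant at polynomial cost.

\begin{lemma}\label{lem:L}
There is an absolute $\theta\in(0,1/2)$ such that, if $\delta<\theta$ and $\mu$ is admissible for $Q$, then
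\[
\osc(2Q\cap\{U^\mu\le\theta\})\lesssim\delta^{-7/2}\Lambda\|\Sigma\|_{L^2(3Q)}.
\]
\end{lemma}

\begin{proof}
Write $U=U^\mu$ and $E=2Q\cap\{U\le\theta\}$. Call a dyadic subcube $R$ of $2Q$ \emph{active} if it meets $E$. Let $m_R$ be a median of $p$ on $R$.

\smallskip\noindent
\emph{Step 1. If $R$ is active and $R'$ is a dyadic child of $R$, then}
\begin{equation}\label{median}
|R|^{1/2}|m_{R'}-m_R|\lesssim\delta^{-5/2}\Lambda\|\Sigma\|_{L^2(3R\cap3Q)}.
\end{equation}
Scale so that $\ell(R)=1$. Divide $R$ into $n^3$ equal cubes $q$, where $n=\lceil A/\delta\rceil$ and $A\ge16$. Then $9q\subset3R\cap3Q$. Call $q$ \emph{heavy} if $\|\mu^{3q}\|>\kappa\delta/n$. By (P4) and bounded overlap, there are at most $Cn/(\kappa\delta)$ heavy cubes. Fix the absolute constant $\kappa$ so that, for all other $q$, Chebyshev's inequality gives
\[
|3q\cap\{U^{4\mu^{3q}}>\delta\}|\le|q|/100.
\]

Call $q$ \emph{regular} if it is not heavy and $U\le1/2$ somewhere in $q$. For such $q$, apply \eqref{Lambda} to $3q$ and $4\mu^{3q}$. We obtain a number $c_q$ with
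\[
|p-c_q|\le a:=10n^{3/2}\Lambda\|\Sigma\|_{L^2(3R\cap3Q)}
\]
on $3q$, outside a set of measure $|q|/50$. Hence $|c_q-c_{q'}|\le2a$ for adjacent regular cubes.

Consider the $n^2$ rows of cubes parallel to one axis. The proportion that contain a heavy cube is at most $C/(\kappa A)$. Let a prime denote projection along this axis. By (P4), on the line through $x'$ we have, inside $R$,
\[
U\le\frac{3\theta}2+\int\frac{d\mu^R(y)}{4\pi|x'-y'|}.
\]
The mean of the right side over a face of $R$ is at most $C\theta$. So the proportion of rows containing a cube on which $U>1/2$ everywhere is at most $C\theta$. Fix $A$ and $\theta$ so that, in each direction, all but $1/300$ of the rows consist of regular cubes.

Two cubes chosen independently and uniformly are joined by a path along three rows, one in each direction, and each of these rows is uniformly distributed. So some $q_0$ is joined to $99\%$ of the cubes by paths of at most $3n$ regular cubes. Therefore $|p-c_{q_0}|\le(6n+1)a$ on $97\%$ of $R$, and thus on more than half of $R'$. This proves \eqref{median}.

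\smallskip\noindent
\emph{Step 2. Stopping cubes.} Scale so that $\ell(2Q)=1$. Let $\eta=\kappa'\delta$, with an absolute $\kappa'\le1/10$ fixed below. Put $s_0\equiv1$ and
\[
s_i(x)=\min\big\{1,\ \inf\{r\ge0:U(x,r)\le i\eta\}\big\}\qquad(i\ge1).
\]
These functions decrease with $i$. They are $1$-Lipschitz, because $U(y,r+|x-y|)\le U(x,r)$. For $i\ge1$, $s_i(x)>0$ exactly when $U(x)>i\eta$. Moreover $U(x,s_i(x))\ge i\eta$ if $s_i(x)>0$, and $U(x,s_i(x))\le i\eta$ if $s_i(x)<1$.

Let $\mathcal W_i$ be the maximal dyadic subcubes $R$ of $2Q$ with $10\ell(R)\le\inf_Rs_i$. They tile $2Q\cap\{s_i>0\}$, and each cube of $\mathcal W_{i+1}$ lies in a cube of $\mathcal W_i$. On $3R$ we have $8\ell(R)\le s_i\le26\ell(R)$. So for each $i$ the cubes $3R\subset3Q$ have bounded overlap.

For $x\in R\in\mathcal W_i$, a comparison of the kernels gives
\[
U^{4\mu^R}(x)\le10\big(U(x)-U(x,s_i(x))\big)\le10\big(U(x)-i\eta\big).
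\]
If $R$ is active, \eqref{Lambda} therefore gives a number $c_R$ with
\begin{equation}\label{HR}
\|p-c_R\|_{L^2(H_R)}\le\Lambda\|\Sigma\|_{L^2(3R)},\qquad H_R=R\cap\{U\le i\eta+\delta/10\}.
\end{equation}

Suppose that $x\in R\in\mathcal W_i$ satisfies $a:=s_{i+1}(x)\le b/2$, where $b:=s_i(x)$. Let $R'$ be either $R$ or the cube of $\mathcal W_{i+1}$ containing $x$, if there is one. We claim that
\begin{equation}\label{three4}
|R'\cap H_R|\ge\tfrac34|R'|.
\end{equation}
Put $r=b$ in the first case and $r=a$ in the second, so that $r$ is comparable to $\ell(R')$. For any $z$, with $s=|x-z|$,
\[
\frac1{|R'|}\int_{R'}\frac{dy}{|y-z|}\le\frac1{s+r}+\frac{Cr}{(s+r)^2}\le\frac1{s+a}+2C\Big(\frac1{s+a}-\frac1{s+b}\Big).
\]
Integrating against $\mu$ shows that the mean of $U$ on $R'$ is at most $i\eta+C\eta$. Since $U\ge i\eta$ on $R$, Chebyshev's inequality gives \eqref{three4} for small $\kappa'$. By the definition of a median, it follows that
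\begin{equation}\label{med2}
|R'|\,|m_{R'}-c_R|^2\le4\int_{R'\cap H_R}|p-c_R|^2.
\end{equation}

\smallskip\noindent
\emph{Step 3. Summation.} On $E$, define $p_i=m_R$ on each $R\in\mathcal W_i$, and $p_i=p$ outside these cubes. Then $p_i=p$ for $i\ge\theta/\eta$, and $p_{i+1}=p_i$ outside the cubes of $\mathcal W_i$. For an active $R\in\mathcal W_i$ we show that
\[
\|p_{i+1}-p_i\|_{L^2(R\cap E)}\lesssim\delta^{-5/2}\Lambda\|\Sigma\|_{L^2(3R)}.
\]
There are at most $64$ cubes $R'\in\mathcal W_{i+1}$ in $R$ with $\ell(R')\ge\ell(R)/4$. On the active ones, use \eqref{median} at most twice. Every other point $x\in R\cap E$ has $s_{i+1}(x)\le s_i(x)/2$. It lies either in a smaller cube of $\mathcal W_{i+1}$, or in $\{U\le(i+1)\eta\}\cap R\subset H_R$. If there are such points, their contribution is bounded by \eqref{HR} and \eqref{med2}, the latter applied to $R$ and to these disjoint smaller cubes.

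Now sum the squares over $R$, and then the norms over the $O(1/\delta)$ values of $i$. Finally, $\mathcal W_0$ consists of the cubes of side $1/16$, so four uses of \eqref{median} bound $\|p_0-m_{2Q}\|_{L^2(E)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
We show that $\Lambda$ is bounded independently of $\tau$ when $\delta<\theta/8$ is a small absolute constant.

Let $\mu$ be admissible for $Q$, scale so that $\ell(Q)=1$, and suppose that $Z=Q\cap\{U^\mu\le\delta\}$ is not empty. Put $U=U^{4\mu^Q}$ and $W_1=\min(1,2U/\theta)$. By (P1) and (P4), $W_1=U^{\sigma_1}$ with $\|\sigma_1\|\le C_1\delta$, and $W_1\le C_1\delta$ on $Z$. Let $n=\lfloor1/(2C_1\delta)\rfloor$.

For $j=1,\dots,n$, let $T_j$ be the map of Lemma \ref{lem:T} for $\sigma_j$, and define $\sigma_{j+1}$ by
\[
W_{j+1}=U^{\sigma_{j+1}}=\min\big(1,U^{(T_j)_\#\sigma_j}\big).
\]
All these measures have the same mass. So $T=T_n\circ\dots\circ T_1$ moves points by less than $1/4$. By Lemma \ref{lem:T}(i),
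\[
W_j(x)\le W_{j+1}(T_jx),\qquad\frac1{W_{j+1}(T_jx)}\ge\frac1{W_j(x)}-1.
\]
Along the orbit of a point of $Z$, therefore, $W_j\le1/n$ for all $j\le n$. Along the orbit of a point of $\{U>\theta/2\}$, $W_j=1$. Lemma \ref{lem:T}(ii) gives
\[
\det DT\ge\tfrac18\ \text{ a.e.\ on }Z,\qquad|\adj DT|\le(9/16)^n\ \text{ a.e.\ on }\{U>\theta/2\}.
\]

Let $g\in L^2(Z)$ have mean zero. The function $(g/\det DT)\circ T^{-1}$ has mean zero and norm at most $\sqrt8\|g\|_{L^2}$. It is the divergence of some $v\in H_0^1(\frac32Q;\R^3)$ with $\|\nabla v\|_{L^2}\lesssim\|g\|_{L^2}$. Put
\[
z=T^\sharp v=T_1^\sharp\cdots T_n^\sharp v,\qquad\chi=\min\{1,\ 2-2\min(1,U/\theta)\},\qquad w=\chi z.
\]
Then $z$ is supported in $2Q$ and $\dv z=g$. Also $\chi=1$ on $Z$ and $\chi=0$ on $O\cap3Q$. By Lemma \ref{lem:T}(iii) and (P3),
\[
w\in Y,\qquad\|\nabla w\|_{L^2}\le C_\delta\|g\|_{L^2},\qquad\dv w=g+g',\quad g'=\nabla\chi\cdot z.
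\]
The error $g'$ has mean zero and vanishes outside $2Q\cap\{\theta/2<U<\theta\}$.

By (P3), the measure $|\nabla\chi|^2dx$ has potential at most $2$. Since $T$ shrinks distances by a factor at most $2^n$, the image of this measure under $T$ has potential at most $2^{n+1}$. By (P2),
\[
\|g'\|_{L^2}^2\le(9/16)^{2n}\int|v\circ T|^2|\nabla\chi|^2\lesssim(81/128)^n\|g\|_{L^2}^2.
\]
For any constant $c$, \eqref{riesz} gives $\int pg=\int\nabla w_p:\nabla w-\int(p-c)g'$. Apply Lemma \ref{lem:L} to $4\mu^Q$, and take the supremum over $g$, $\mu$ and $Q$:
\[
\Lambda\le C_\delta+C\delta^{-7/2}(81/128)^{n/2}\Lambda.
\]
Since $n\ge c/\delta$, the coefficient of $\Lambda$ is at most $1/2$ for some absolute $\delta=\delta_*$. As $\Lambda$ is finite, $\Lambda\le2C_{\delta_*}$.

Let $\tau\to0$. For $g$ as in the theorem, with $Q=Q_0$, we obtain $|\int pg|\le C\|g\|_{L^2}\|\nabla w_p\|_{L^2}$ for every $p$. Hence there is $w\in Y$ with $\|\nabla w\|_{L^2}\le C\|g\|_{L^2}$ and $\int\nabla w:\nabla w_p=\int pg$ for all $p$. By \eqref{riesz}, $\dv w=g$.

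The lower bound for $\G[K]$ follows by considering the scalar function $v\cdot e$ in \eqref{res}. For the upper bound, let $\mu$ be the equilibrium measure of a bounded open set $O\supset K$. The function $\psi=(2\min(1,U^\mu/\delta_*)-1)_+$ has compact support, and $\|\nabla\psi\|_{L^2}^2\lesssim\Cp(O)$. Apply the first part to $g=e\cdot\nabla\psi$ in a large cube. Then $\psi e-w$ is a competitor in \eqref{res}. Let $O$ decrease to $K$.
\end{proof}

\subsection{Construction of a flux carrier}

The carrier combines Hopf's cutoff \cite{Ho} with the magnetic field of a loop, in the manner of \cite{LS}.

\begin{lemma}\label{lem:hopf}
For every $F\in\R_0^M$ and $\eta>0$ there is $\Psi\in\T$ with $\F(\Psi)=F$ and $\big\||\Psi||v|\big\|_{L^2}\le\eta\|v\|_V$ for all $v\in V$. Moreover, $\T$ is dense in $V$.
\end{lemma}

\begin{proof}
The function $d=\operatorname{dist}(\cdot,\Gamma_W)$ is $C^2$ near $\Gamma_W$, and there $\partial_\nu d=0$ on the outlets. Hardy's inequality gives $\|v/d\|_{L^2}\le C\|v\|_V$.

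Both $\Omega$ and its exterior are connected. So for each $k<M$ there is a closed polygon that enters $\Omega$ through $\Gamma_M$, leaves it through $\Gamma_k$, and meets $\partial\Omega$ nowhere else. A linear combination $A$ of the Biot--Savart fields of these loops is smooth and curl-free near $\Gamma_W$, and has circulation $F_k$ along each $\partial\Gamma_k$.

In the $k$-th end, subtract from $A$ the gradient of $(x_3-\ell_k)A_3(x_1,x_2,\ell_k)\kappa(x_3)$, where the cutoff $\kappa$ is $1$ near $\ell_k$ and $0$ near $0$. After this, $A\cdot\nu=0$ on $\Gamma_k$ near its rim.

Given $\eta'>0$, choose a smooth $\chi$ that equals $1$ near $0$, vanishes beyond a small number, and satisfies $|\chi'(t)|\le\eta'/t$. Put
\[
\Psi=\nabla\times(\chi(d)A)=\chi'(d)\nabla d\times A.
\]
Then $\Psi\in\T$, $\F(\Psi)=F$ by Stokes' theorem, and $|\Psi|\le C\eta'/d$. Take $\eta'$ small.

For the density, let $v\in V$. Using Hardy's inequality, cut off $v$ near $\Gamma_W$ and its tangential components near the outlets. Then smooth it, and freeze the normal component in a thin layer at each outlet. This approximates $v$ in $H^1$ by smooth fields that vanish near $\Gamma_W$ and have the form $g(x_1,x_2)\nu$ near each outlet. Their divergences lie in $C_c^\infty(\Omega)$ and tend to $0$ in $L^2$. Remove the mean with a small multiple of a fixed field of the same form, and remove the rest by Bogovski\u\i's theorem.
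\end{proof}

\subsection{The restriction operator}

Let $v\in V$ and let $O$ be open. We work with a region $\Omega'$ and a length scale $h(x)$, in one of two situations.
\begin{itemize}
\item[(A)] $\Omega'=\overline\Omega$, and $h$ is a small constant.
\item[(B)] $\Omega'=\Omega\setminus\overline B(x_0,s)$ and $h(x)=10^{-3}(|x-x_0|-s)$. The set $O$ has positive distance from $\partial B(x_0,s)$, and $v$ vanishes outside a ball $B(x_0,s')$ with $B(x_0,2s')\subset\Omega$.
\end{itemize}
Choose balls $B_j=B(x_j,h_j)$, with $x_j\in\Omega'$ and $h_j=h(x_j)$, such that the $\frac12B_j$ cover $\Omega'$ and the $B_j^*=200B_j$ have bounded overlap. Call $j$ \emph{used} if $B_j$ meets $\supp v$.

\begin{lemma}\label{lem:patch}
There is an absolute $c_0>0$ with the following property. Suppose that for all used $j$,
\[
B_j^*\cap\Gamma_W=\emptyset,\qquad\Cp(O\cap B_j^*)\le a_j\le c_0h_j.
\]
Then there is $\mathcal Rv\in V$ that vanishes a.e.\ on $O\cap\Omega'$, equals $v$ outside the used $B_j^*$, and satisfies, for every open set $A$,
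\begin{equation}\label{patch}
\int_{A\cap\Omega'}\big(|\nabla(\mathcal Rv-v)|^2+h^{-2}|\mathcal Rv-v|^2\big)\lesssim\sum_{j\text{ used},\ B_j^*\cap A\ne\emptyset}N_j(v)^2.
\end{equation}
Here the $N_j$ are seminorms. With $D_j=5B_j\cap\Omega$ and $\bar y_j$ the mean of $y$ on $D_j$, they satisfy
\begin{equation}\label{Nj}
N_j(y)^2\lesssim a_j\sup_{D_j}\big(|y|^2+h_j^2|\nabla y|^2\big),\qquad N_j(y)^2\lesssim\|\nabla y\|_{L^2(D_j)}^2+a_j|\bar y_j|^2.
\end{equation}
\end{lemma}

\begin{proof}
All indices below are used ones. Call $j$ a boundary index if $21B_j$ meets an outlet. In that case $B_j^*\cap\Omega$ is the part of $B_j^*$ on one side of the plane of the outlet, and we let $\iota$ be the reflection in this plane. Let $\mu_j$ be the equilibrium measure of $O\cap B_j^*$, or of its union with its mirror image for a boundary index. Put $W_j=\min(1,U^{\mu_j}/\delta_*)$. Then
\[
\|\nabla W_j\|_{L^2}^2\lesssim a_j,\qquad\|W_j\|_{L^2(5B_j)}^2\lesssim h_ja_j^2.
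\]
Define
\[
N_j(y)^2=\int_{D_j}\big((|\nabla W_j|^2+h_j^{-2}W_j^2)|y|^2+W_j^2|\nabla y|^2\big).
\]
The first bound in \eqref{Nj} is immediate. For the second, apply (P3) and Poincar\'e's inequality to an extension of $y-\bar y_j$ from the convex set $D_j$.

Take cutoffs $\eta_j\in C_c^\infty(5B_j;[0,1])$ equal to $1$ on $4B_j$, with $|\nabla\eta_j|\lesssim1/h_j$. Set $\psi=\max_j\eta_jW_j$ and $g=\dv(\psi v)=\nabla\psi\cdot v$. Only finitely many $W_j$ are nonzero. The field $(1-\psi)v$ vanishes on $O\cap\Omega'$, and $\psi v$ obeys the bound in \eqref{patch}. It remains to solve $\dv w=g$.

For small $c_0$, the $L^2$ bound on the $W_j$ shows that $B_i\cap\Omega\cap\{\psi<1\}$ has measure at least $|B_i|/4$. Let $\omega_i$ be its indicator function, normalized to have integral one. Let $\vartheta_j\in C_c^\infty(B_j)$ form a partition of unity on $\Omega'\cap\supp v$, with $|\nabla\vartheta_j|\lesssim1/h_j$. Put
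\[
t_{ij}=\int_\Omega\vartheta_i\,\psi v\cdot\nabla\vartheta_j,\qquad g_j=\vartheta_jg+\sum_it_{ij}\omega_i.
\]
Since $\sum_jt_{ij}=0$, we have $\sum_jg_j=g$. Each $g_j$ vanishes outside $4B_j\cap\{\psi<1\}$, and on this set $U^{\mu_j}<\delta_*$. Also
\[
\|g_j\|_{L^2}\lesssim\|g\|_{L^2(B_j)}+h_j^{-1}\|\psi v\|_{L^2(B_j)}.
\]

If $j$ is not a boundary index, integration by parts gives $\int g_j=0$. Theorem \ref{thm:div}, in the cube of side $8h_j$ centred at $x_j$, gives $w_j$ supported in $21B_j$ with $\dv w_j=g_j$ and $w_j=0$ on $O$.

For a boundary index, apply the theorem to the odd function $g_j-g_j\circ\iota$. Use a cube of side $50h_j$, symmetric under $\iota$ and centred at the projection of $x_j$ on the plane. In coordinates where the plane is $\{x_3=0\}$, average the solution $w$ with $(-w_1,-w_2,w_3)\circ\iota$. The result $w_j$ is supported in $151B_j$, vanishes on $O$, is normal to the outlet, and has divergence $g_j$ in $\Omega$.

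In both cases $\|\nabla w_j\|_{L^2}+h_j^{-1}\|w_j\|_{L^2}\lesssim\|g_j\|_{L^2}$. The field $\mathcal Rv=(1-\psi)v+\sum_jw_j$ has the required properties.
\end{proof}

\begin{proposition}\label{prop:rec}
Assume {\rm(H1)}. Let $\varphi\in\T$, and let $F_\eps\in\R_0^M$ converge to $\F(\varphi)$. For small $\eps$ there are $\varphi_\eps\in V_\eps$ with
\[
\F(\varphi_\eps)=F_\eps,\qquad\varphi_\eps\wto\varphi,\qquad\limsup_{\eps\to0}\|\varphi_\eps-\varphi\|_V^2\le C(\Omega)\,m\|\varphi\|_{L^\infty}^2.
\]
Under {\rm(H2)} they can be chosen so that every weak-$*$ limit on $\overline\Omega$ of $|\nabla(\varphi_\eps-\varphi)|^2dx$ is at most $C|\varphi|^2\rho\,dx$.
\end{proposition}

\begin{proof}
We may ignore the flux condition. Indeed, by Lemma \ref{lem:hopf} there are fields in $\T$ whose fluxes form a basis of $\R_0^M$. The fluxes of their approximations are still a basis for small $\eps$, and adding a combination with coefficients $o(1)$ corrects the flux.

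\smallskip\noindent
\emph{The case {\rm(H2)}.} Take $O=\bigcup_nB(\xi_n,2r_n)$. By H\"older's inequality, $\sup_x\int_{B(x,h)}\rho=o(h)$ as $h\to0$. So if $h=h_\eps\to0$ slowly enough, then $\max r_n\le h/2$, and the numbers $a_j=C\lambda_\eps(201B_j)$ satisfy the hypothesis of Lemma \ref{lem:patch}(A). Take $\varphi_\eps=\mathcal R\varphi$, and use \eqref{patch} with the first bound in \eqref{Nj}.

\smallskip\noindent
\emph{The general case: choice of scale.} Choose integers $J=J_\eps\to\infty$ with $16^J\|\zeta_\eps\|_{L^2}^2\to0$. Put $L=\sqrt J$ and $\lambda=(|\nabla\zeta_\eps|^2+16^J\zeta_\eps^2)\,dx$, so that $\|\lambda\|\le m+o(1)$. For every $x$ and $k$,
\[
\sum_{i\le k}2^i\lambda\big(B(x,402\cdot2^{-i})\big)\lesssim U^\lambda(x,2^{-k}).
\]
Use this with the largest $k\in[J,2J]$ for which $U^\lambda(x,2^{-k})\le L$, and integrate against $\lambda$. We find $h=2^{-k}$, with $J\le k\le2J$, such that
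\begin{equation}\label{pigeon}
\int_{\{U^\lambda(\cdot,h)\le L\}}\frac{\lambda(B(x,402h))}h\,d\lambda(x)\lesssim\frac{L\|\lambda\|}J=\frac{\|\lambda\|}L.
\end{equation}
Take the covering (A) at this scale. Cutting off $\zeta_\eps$ shows that $\Cp(O_\eps\cap B_j^*)\le a_j:=C\lambda(201B_j)$.

Call $j$ \emph{bad} if $U^\lambda(x_j,h)>L/202$ or $a_j>c_0h$. If the first condition holds, then $U^\lambda\gtrsim L$ on $2B_j$. If only the second holds, then $201B_j$ lies in the domain of integration of \eqref{pigeon}, and the integrand is $\gtrsim1$ there. The radii of these balls therefore sum to at most $C\|\lambda\|/L$. By (P1) and subadditivity, the set $E=\bigcup_{j\text{ bad}}2B_j$ satisfies $\Cp(E)\lesssim\|\lambda\|/L$.

\smallskip\noindent
\emph{Removal of the bad set.} Fix a small $h_0\le1$ with $h_0\|\nabla\varphi\|_{L^\infty}\le\|\varphi\|_{L^\infty}$ and $500h_0<\operatorname{dist}(\supp\varphi,\Gamma_W)$. Apply Lemma \ref{lem:patch}(A) at scale $h_0$ to $\varphi$ and $O=E$. This is possible for small $\eps$, because $\Cp(E)\to0$. Cutting off the equilibrium potential of $E$ shows that the local capacities at this scale sum to at most $C\Cp(E)+C(h_0)\Cp(E)^2$. We obtain $\varphi'\in V$, vanishing on $E$ and in a fixed neighbourhood of $\Gamma_W$, with
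\[
\|\varphi'-\varphi\|_{H^1}^2\lesssim\|\varphi\|_{L^\infty}^2\|\lambda\|/L.
\]

\smallskip\noindent
\emph{Removal of the particles.} No bad index is used by $\varphi'$. So Lemma \ref{lem:patch}(A) applies at scale $h$ with $O=O_\eps$, and we set $\varphi_\eps=\mathcal R\varphi'\in V_\eps$. The measure $\sigma=h^{-3}\sum_{j\text{ used}}a_j\mathbf 1_{5B_j}dx$ satisfies $U^\sigma\lesssim U^\lambda(\cdot,h)\lesssim L$ on its support. By \eqref{Nj}, and by (P2) applied to an extension of $\varphi'-\varphi$,
\[
\sum_jN_j(\varphi')^2\lesssim\|\lambda\|\big(\|\varphi\|_{L^\infty}^2+o(1)\big)+L\|\varphi'-\varphi\|_{H^1}^2\lesssim m\|\varphi\|_{L^\infty}^2+o(1).
\]
Since $h\to0$, \eqref{patch} gives both the energy bound and the weak convergence.
\end{proof}

\begin{remark}
Away from $\partial\Omega$, (H1) is also necessary for such approximations to exist. Suppose that $\varphi_\eps\in V_\eps$ converge weakly to a field $\varphi$ that equals $(1,0,0)$ on a compact set $\Omega'\subset\Omega$. A cutoff of the first component of $\varphi-\varphi_\eps$ equals $1$ q.e.\ on $K_\eps\cap\Omega'$, and a small perturbation of it verifies (H1) for this set.
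\end{remark}

\section{Uniform bounds and proof of the homogenization results}\label{sec:4}

\subsection{Uniform bounds}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
It suffices to prove the assertion for small $\eps$ along a subsequence of any sequence $\eps\to0$. So assume that $b_\eps\wto b$. For the pressure drop problem put $F=0$.

By Lemma \ref{lem:hopf}, choose $\Psi\in\T$ with $\F(\Psi)=F$ and $\eta=1/8$. Choose also $\varphi\in\T$ with $\F(\varphi)=\F(b)$ and $\|b-\varphi\|_{L^4}$ small. Proposition \ref{prop:rec} gives $y_\eps\in V_\eps$ with $y_\eps\wto\Psi-\varphi$ and $\F(y_\eps)=F-\F(b_\eps)$.

The fields $\Psi_\eps=b_\eps+y_\eps$ are bounded in $V$, have flux $F$, and converge in $L^4$ to $\Psi+b-\varphi$. Hence, for small $\eps$,
\[
\big\||\Psi_\eps||v|\big\|_{L^2}\le\tfrac14\|v\|_V\qquad\forall v\in V.
\]
Write $u=\Psi_\eps+v$, where $v\in V_\eps$, and $\F(v)=0$ in the flux problem. Since $((\nabla\times u)\times v)\cdot v=0$,
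\[
\Big|\int_\Omega((\nabla\times u)\times u)\cdot v\Big|\le\tfrac12\big(\|v\|_V+\|\Psi_\eps\|_V\big)\|v\|_V.
\]
Therefore
\[
\ip uv+\mathcal L(u,P;v)\ge\tfrac12\|v\|_V^2-C\|v\|_V.
\]
Here $C$ is independent of $\eps$, and in the flux problem it is also independent of $P$. This inequality bounds every solution. Together with the compact embedding $V\subset L^4$, it gives existence by Galerkin's method.

In the flux problem this first yields \eqref{weak} for test fields of zero flux. By Proposition \ref{prop:rec}, $V_\eps$ contains uniformly bounded fields whose fluxes form a fixed basis of $\R_0^M$. Testing with them determines and bounds $P_\eps$, and gives \eqref{weak} on all of $V_\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}

\begin{proof}
Let $\Pi_\eps$ be the orthogonal projection of $V$ onto $V_\eps$. Along a subsequence, $\Pi_\eps y\wto\Pi y$ for all $y\in V$, where $\Pi$ is self-adjoint and $0\le\Pi\le I$. We may also assume that $\Pi_\eps b_\eps\wto\hat b$.

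If $z_\eps\in V_\eps$ and $z_\eps\wto z$, then $\ip{z_\eps}y=\ip{z_\eps}{\Pi_\eps y}$ gives
\begin{equation}\label{liminf}
|\ip zy|\le\liminf\|z_\eps\|_V\,\ip{\Pi y}y^{1/2}\qquad\forall y\in V.
\end{equation}
By Proposition \ref{prop:rec} and the density of $\T$, the operator $\Pi$ is injective. Put
\[
D=\Pi^{1/2}V,\qquad\mathcal E(z,z')=\ip{\Pi^{-1/2}z}{\Pi^{-1/2}z'},\qquad\mathfrak g=\mathcal E-\ip\cdot\cdot\ge0.
\]
Inequality \eqref{liminf} says that $z\in D$ and $\mathcal E(z,z)\le\liminf\|z_\eps\|_V^2$. So $\hat b$ and $u$ lie in $D$. Proposition \ref{prop:rec} gives $\T\subset D$ and the bound on $\mathfrak g$.

Put $\mathfrak j=-\mathcal E(\hat b,\cdot)$. Since $u_\eps-b_\eps\in V_\eps$,
\[
\ip{u_\eps}{\Pi_\eps y}=\ip{u_\eps-b_\eps}y+\ip{\Pi_\eps b_\eps}y\longrightarrow\mathcal E(u,\Pi y)-\mathfrak j(\Pi y).
\]
The term $\mathcal L$ passes to the limit by compactness in $L^4$. This proves the equation for $\varphi=\Pi y$. Also $\|\Pi_\eps y-\Pi y\|_V^2\to\mathfrak g(\Pi y,\Pi y)$, so
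\[
|\mathfrak j(\Pi y)|=\lim|\ip{b_\eps}{\Pi_\eps y-\Pi y}|\le C\mathfrak g(\Pi y,\Pi y)^{1/2}.
\]
Both statements extend to $D$, in which $\Pi V$ is dense for $\mathcal E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hom}}

Locality comes from the following analogue of the div-curl lemma of Murat and Tartar. It needs no bound on the pressure.

\begin{lemma}\label{lem:divcurl}
Assume {\rm(H2)}. Let $z_\eps$ be bounded in $V$ and orthogonal to $V_\eps$. Let $w_\eps\in V_\eps$ with $w_\eps\wto0$. Then $\nabla z_\eps:\nabla w_\eps\to0$ in the sense of distributions in $\Omega$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $\nabla z_\eps:\nabla w_\eps\,dx\to\pi$ and $(|\nabla z_\eps|^2+|\nabla w_\eps|^2)\,dx\to\gamma$ weakly-$*$. We show that for every $x_0\in\Omega$ and every small $R$ there is $s\in[R,2R]$ with $\gamma(\partial B(x_0,s))=0$ and $\pi(B(x_0,s))=0$. Besicovitch's differentiation theorem then gives $\pi=0$. Take $x_0=0$.

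\smallskip\noindent
\emph{A good sphere.} Let $k_\eps$ be the sum, over $|\xi_n|<3R$, of the indicator functions of the intervals $I_n=(|\xi_n|-4r_n,|\xi_n|+4r_n)$. By (H2), $\limsup_\eps\|k_\eps\|_{L^1}=o(R)$. Fix a small absolute $c_1<1$. If $R$ is small, then for small $\eps$ the Hardy--Littlewood maximal function of $k_\eps$ exceeds $c_1$ only on a set of measure less than $R/4$.

Fix also an open set of measure less than $R/4$ containing all radii of spheres charged by $\gamma$. Choose $s_\eps\in[R,2R]$ outside both sets. Along a subsequence $s_\eps\to s$, and $\gamma(\partial B(0,s))=0$.

No $I_n$ contains $s_\eps$. So $O=\bigcup_nB(\xi_n,2r_n)$ has positive distance from the sphere of radius $s_\eps$. Let $\tau\le R/2$. If $B(\xi_n,2r_n)$ meets $\{s_\eps<|x|<s_\eps+\tau\}$, then $r_n<\tau/2$ and $I_n\subset(s_\eps,s_\eps+4\tau)$. The bound on the maximal function gives
\begin{equation}\label{shell}
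\sum\big\{r_n:\ B(\xi_n,2r_n)\text{ meets }\{s_\eps<|x|<s_\eps+\tau\}\big\}\le c_1\tau.
\end{equation}

\smallskip\noindent
\emph{Cutting off $w_\eps$.} Fix $t<R/10$. A radial cutoff and Bogovski\u\i's theorem in the shell $S=\{s_\eps<|x|<s_\eps+t\}$ give a field $v\in V$, equal to $w_\eps$ for $|x|<s_\eps$ and to $0$ for $|x|>s_\eps+t$. Since $w_\eps\to0$ in $L^2$,
\[
\|\nabla v\|_{L^2(S)}\le\|\nabla w_\eps\|_{L^2(S)}+o(1).
\]
Apply Lemma \ref{lem:patch}(B) to $v$. As $a_j$ take $C$ times the sum of the $r_n$ for which $B(\xi_n,2r_n)$ meets $B_j^*$. By \eqref{shell}, $a_j\le c_0h_j$ if $c_1$ is small.

Group the used indices according to $|x_j|-s_\eps\in(2^{-k}t,2^{1-k}t]$, $k\ge0$. A particle meets boundedly many $B_j^*$ of one group. So \eqref{shell} also gives $\sum a_j\lesssim2^{-k}t$ within the $k$-th group.

Let $e_i$ be the $L^2$ norm of $\nabla v$ on $\{2^{-i-1}t<|x|-s_\eps<2^{2-i}t\}$. Apply Poincar\'e's inequality along a radial chain of balls from $B_j$ out to where $v=0$. In the $k$-th group this gives $|\bar v_j|\lesssim\sum_{i\le k}(2^{-i}t)^{-1/2}e_i$. Hence
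\[
\sum_ja_j|\bar v_j|^2\lesssim\sum_k\Big(\sum_{i\le k}2^{-(k-i)/2}e_i\Big)^2\lesssim\|\nabla v\|_{L^2(S)}^2.
\]
By \eqref{patch} and \eqref{Nj}, the field $\mathcal Rv\in V_\eps$ has energy at most $C\|\nabla v\|_{L^2(S)}^2$ outside $B(0,s_\eps)$. Inside this ball it equals $w_\eps$.

Since $\ip{z_\eps}{\mathcal Rv}=0$, letting $\eps\to0$ gives
\[
|\pi(B(0,s))|\le C\gamma\big(\{s\le|x|\le s+t\}\big)^{1/2}.
\]
Now let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}{\rm(i)}]
Keep the subsequence and the notation of the proof of Theorem \ref{thm:gen}. By Proposition \ref{prop:rec} and Sobolev's inequality, $\mathcal E(\varphi,\varphi)\le C\|\varphi\|_V^2$ on the dense set $\T$. So $\Pi\ge cI$ and $D=V$.

The linear maps $c_\eps(z)=z-\Pi_\eps\Pi^{-1}z$ are uniformly bounded, and
\[
c_\eps(z)\wto0,\qquad\ip{c_\eps(z)}{c_\eps(z')}\to\mathfrak g(z,z').
\]
By separability we may assume that $\nabla c_\eps(z):\nabla c_\eps(z')\,dx$ converges weakly-$*$ to a measure $\sigma(z,z')$ on $\overline\Omega$, for all $z,z'\in V$. Its total mass is $\mathfrak g(z,z')$.

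Let $\varphi\in\T$, let $\varphi_\eps$ be given by Proposition \ref{prop:rec} under (H2), and write $\sigma=\sigma(\varphi,\varphi)$. Let $\sigma'$ be a weak-$*$ limit of $\nabla c_\eps(\varphi):\nabla(\varphi-\varphi_\eps)\,dx$. By the Cauchy--Schwarz inequality,
\[
|\sigma'|(A)^2\le C\sigma(A)\int_A|\varphi|^2\rho\qquad\text{for Borel sets }A\subset\overline\Omega.
\]
The field $w_\eps=c_\eps(\varphi)-(\varphi-\varphi_\eps)$ lies in $V_\eps$ and tends weakly to $0$. Also $c_\eps(\varphi)$ is the sum of a fixed field and a field orthogonal to $V_\eps$. So $\sigma$ and $\sigma'$ have the same total mass, and by Lemma \ref{lem:divcurl} they agree in $\Omega$. Since $\sigma'$ does not charge $\partial\Omega$, neither does $\sigma$. Thus $\sigma=\sigma'$, and by density
\begin{equation}\label{local}
\sigma(z,z)\le C|z|^2\rho\,dx\qquad\forall z\in V.
\end{equation}

Given an open set $A\Subset\Omega$, choose $E_1,E_2,E_3\in\T$ equal on $A$ to the coordinate vectors. On $A$, let $\G_{ik}$ be the density of $\sigma(E_i,E_k)$. By \eqref{local} this does not depend on the choices, and $0\le\G\le C\rho I$. Let $q$ be the density of $\sigma(z,z)$. Applying \eqref{local} to $z-\sum_ia_iE_i$ for all $a\in\mathbb Q^3$ gives
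\[
\big|q^{1/2}-(\G a\cdot a)^{1/2}\big|\le C|z-a|\rho^{1/2}\quad\text{a.e.\ in }A.
\]
Letting $a\to z(x)$ shows that $q=\G z\cdot z$. Hence $\mathfrak g(z,z')=\int_\Omega\G z\cdot z'$.

Finally, the bound on $\mathfrak j$ and Riesz's theorem give $\mathfrak j(\varphi)=\int_\Omega y\cdot\G^{1/2}\varphi$ for some $y\in L^2$. Take $\J=\G^{1/2}y\in L^{6/5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}{\rm(ii)}]
Write $\G_n=\G[K_n]$. Since $|\G_n|\lesssim r_n$, we have $|\G|\lesssim\rho$, and $\J\in L^{6/5}$ by the Cauchy--Schwarz inequality. So it suffices to prove \eqref{brink} for $\varphi\in\T$. Constants may now depend on $\varphi$ and on the bounds in the hypotheses, but not on $L$.

Fix $L$, and let $I$ be the set of $L$-isolated indices. For $n\in I$, put $d_n=(r_n/L)^{1/3}$ and $B_n=B(\xi_n,d_n)$. These balls are disjoint and meet no other particle. Both $d_n$ and $r_n/d_n$ tend to $0$ uniformly in $n$.

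Apply Proposition \ref{prop:rec} to the particles outside $I$. We obtain $\varphi'_\eps\wto\varphi$, vanishing on them, with $\limsup\|\varphi'_\eps-\varphi\|_V^2\lesssim e(L)$.

For $n\in I$, a cutoff and Bogovski\u\i's theorem give a solenoidal $y_n\in H_0^1(B(\xi_n,3r_n);\R^3)$ equal to $\varphi'_\eps-\varphi(\xi_n)$ on $B(\xi_n,2r_n)$. The Sobolev--Poincar\'e inequality in $B_n$ and the identity $r_n/d_n^3=L$ give
\[
\|\nabla y_n\|_{L^2}^2\lesssim\|\nabla\varphi'_\eps\|_{L^2(B_n)}^2+L\|\varphi'_\eps-\varphi(\xi_n)\|_{L^2(B_n)}^2.
\]
Since $\sum_Id_n^3\lesssim1/L$ and $\varphi'_\eps\to\varphi$ in $L^2$, we get $\limsup\sum_I\|\nabla y_n\|_{L^2}^2\lesssim e(L)+1/L$.

Let $\omega_n$ be the corrector of Lemma \ref{lem:ext} for $K_n\subset B_n$ and the vector $\varphi(\xi_n)$. Then
\[
\varphi_\eps=\varphi'_\eps-\sum_I(y_n+\omega_n)\in V_\eps.
\]
It is bounded in $V$, and $\varphi_\eps\wto\varphi$ by Poincar\'e's inequality in the $B_n$. Let $\bar u_n$ be the mean of $u_\eps$ on $B_n$. Lemma \ref{lem:ext} and $\sum_Ir_n^2/d_n\to0$ give
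\[
\ip{u_\eps}{\varphi_\eps}=\ip u\varphi+\sum_I\G_n(\bar u_n-\beta_n)\cdot\varphi(\xi_n)+o(1)+O\big((e(L)+1/L)^{1/2}\big).
\]

The terms $\G_n\beta_n\cdot\varphi(\xi_n)$ with $n\notin I$ sum to $O(e(L)^{1/2})+o(1)$. The functions $\sum_I\G_n\mathbf 1_{B_n}/|B_n|$ are bounded by $CL$. Along a subsequence they converge weakly-$*$ to some $\G^L$, with $|\G-\G^L|\lesssim\rho$ and $\|\G-\G^L\|_{L^1}\lesssim e(L)$. Since $u_\eps\to u$ in $L^2$,
\[
\sum_I\G_n\bar u_n\cdot\varphi(\xi_n)\to\int_\Omega\G^Lu\cdot\varphi.
\]
Insert $\varphi_\eps$ in \eqref{weak} and let $\eps\to0$. Then let $L\to\infty$, using dominated convergence with $\rho|u|\in L^1$. This gives \eqref{brink}.
\end{proof}

\appendix
\section{Appendix}

\subsection{The Stokes problem outside a single particle}

The following truncated corrector is standard \cite{Al,DGR}. We check that it needs no regularity of the particle.

\begin{lemma}\label{lem:ext}
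Let $K\subset\overline B(0,r)$ be compact, $d\ge8r$ and $e\in\R^3$. Then $|\G[K]|\lesssim r$. There is a solenoidal $\omega\in H_0^1(B(0,d);\R^3)$, equal to $e$ q.e.\ on $K$, with $\|\nabla\omega\|_{L^2}^2\lesssim r|e|^2$ and the following property. If $v\in H^1(B(0,d);\R^3)$ is solenoidal, has mean $\bar v$, and equals a constant $\beta$ q.e.\ on $K$, then
\[
\Big|\int\nabla\omega:\nabla v-\G[K]e\cdot(\beta-\bar v)\Big|\lesssim rd^{-1/2}|e|\,\|\nabla v\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be the minimizer in \eqref{res}. Comparison with the ball gives $\|\nabla\psi\|_{L^2}^2\lesssim r|e|^2$. The field $\psi$ solves the Stokes system in $\R^3$ with a force supported in $\overline B(0,r)$, of norm at most $Cr^{1/2}|e|$ in the dual of $D^{1,2}$. Convolution with the fundamental solution gives
\[
|\psi(x)|+|x||\nabla\psi(x)|\lesssim r|e|/|x|\qquad(|x|\ge2r).
\]
A cutoff and Bogovski\u\i's theorem in $\{d/2<|x|<d\}$ give $\omega$, equal to $\psi$ on $B(0,d/2)$, with $\|\nabla(\omega-\psi)\|_{L^2(\R^3)}\lesssim rd^{-1/2}|e|$.

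Extend $v-\bar v$ to a compactly supported solenoidal field $\hat v$ with $\|\nabla\hat v\|_{L^2}\lesssim\|\nabla v\|_{L^2}$. The Euler--Lagrange equation of \eqref{res} gives $\int\nabla\psi:\nabla\hat v=\G[K]e\cdot(\beta-\bar v)$, and the estimate follows.
\end{proof}

\subsection{Random balls with a first moment}

Let $Z$ be a Poisson process of intensity $\kappa$, with independent identically distributed marks $\varrho_z>0$ and $\mathbb E\varrho<\infty$. Take as particles the balls $\overline B(\eps z,\eps^3\varrho_z)$ with $\eps z\in\Omega$, and let $b_\eps=0$. By the law of large numbers, (H2) holds almost surely with $\rho=\kappa\,\mathbb E\varrho$.

To check (H3), fix $R>1$. Consider the points with $\varrho_z>R$ or with another point within distance $1/R$. By the ergodic theorem, their limiting contribution to $\sum r_n$ tends to $0$ as $R\to\infty$.

Take $L\ge64R^4$. Any other particle is $L$-isolated unless its centre lies within $\eps/2R$ of $\partial\Omega$ or of a ball of radius at least $\eps/2R$. The $\eps/R$-neighbourhood of these sets has volume at most $C_R\eps+C\sum r_n^3$, which tends to $0$. The centres in question are $\eps/R$-separated and their radii are at most $R\eps^3$. So their total radius tends to $0$, and (H3) follows.

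By Stokes' formula for a ball, Theorem \ref{thm:hom}(ii) gives \eqref{brink} with $\G=6\pi\kappa\,\mathbb E\varrho\,I$ and $\J=0$.

The proofs also apply to a bounded Lipschitz domain without outlets, with or without the convective term; no flux carrier is then needed. For such domains in three dimensions and $f\in L^2$, the convergence in \cite[Theorem 2.1]{GH} therefore holds with $\beta=0$.

\end{document}
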